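\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{para}[subsection]{}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}
\title{Some rational nilpotent cones do not come from geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We construct a nilpotent orbit over $\Q$, of weight two and rank twelve, whose monodromy is not the local monodromy of any polarized variation of Hodge structure on any algebraic variety. In particular, no algebraic family of smooth projective varieties has this local monodromy. We also give examples of Calabi--Yau type in every weight $\geq 4$.
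\end{abstract}
\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnote[0]{Primary 14D07; Secondary 14D05, 32G20}

\section*{Introduction}

\begin{para}
Let a family of smooth projective varieties degenerate along a normal crossing divisor. By Schmid \cite{S}, the logarithms $N_1,\dots,N_r$ of the local monodromy, together with a limit Hodge filtration, generate a nilpotent orbit. This paper is about the converse, which is the realization problem for nilpotent cones: if rational operators $N_1,\dots,N_r$ belong to a nilpotent orbit, are they the monodromy logarithms of some family?

We show that the answer is no, already in weight two (Theorem \ref{main}). It remains no if we allow all polarized complex variations of Hodge structure on algebraic varieties and ask only for an isomorphism of monodromy representations over $\C$.
\end{para}

\begin{para}
In the classical case the answer is yes. In weight one, the $N_i$ are given by positive semidefinite rational quadratic forms. Up to positive multiples, they are the monodromy logarithms of a degenerating family of abelian varieties, as one sees from the toroidal compactifications of Siegel modular varieties \cite{AMRT}. Thus two is the lowest weight in which a counterexample can exist.
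\end{para}

\begin{para}
For general period domains, nilpotent cones and the relations between their faces were studied by Brosnan--Pearlstein--Robles \cite{BPR} and by Kerr--Pearlstein--Robles \cite{KPR}, and the latter paper gives geometric realizations in a number of cases. We know of no earlier example of a rational cone which is proved to have no realization. Rational cones form a countable set, so a count of moduli cannot produce one. Nor can local Hodge theory alone, because a nilpotent orbit is itself a polarized variation on a product of punctured discs.
\end{para}

\begin{para}
Our obstruction has a local part and a global part.

Near the boundary, a period map is a nilpotent orbit corrected by a Fourier series. By Griffiths transversality, the first nontrivial Fourier coefficient commutes with a \emph{rational} hyperplane in the span of the $N_i$. Using totally real number fields, we construct cones for which no rational hyperplane admits such a coefficient. The period map is then forced to take its values in the nilpotent orbit. On an algebraic variety the monodromy group is reductive, so this orbit must have many symmetries, and we arrange that it does not.

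The normal form of the period map which we use is due to Cattani--Kaplan \cite{CK}; see also Deligne \cite{D2} and Cattani--Fernandez \cite{CF} for the Hodge--Tate case. Other rigid horizontal subvarieties appear in \cite{CKT} and \cite{R}. The global part is close to the theorem of Friedman--Laza \cite{FL} that semialgebraic horizontal subvarieties with quasi-projective quotients are Hermitian symmetric, and the condition to which it leads is that of the Jordan--Lefschetz pairs of Looijenga--Lunts \cite{LL}. We prove directly the form which we need.
\end{para}

\section{The results}

\begin{para}
Let $H$ be a finite dimensional $\Q$-vector space with a non-degenerate $(-1)^w$-symmetric bilinear form $Q$. Let $N_1,\dots,N_r$ be commuting nilpotent endomorphisms of $H$ which are skew for $Q$, and let $F$ be a descending filtration on $H_\C$. We call $(H,Q,N_1,\dots,N_r,F)$ a \emph{rational nilpotent orbit} of weight $w$ if $N_iF^p\subset F^{p-1}$ for all $i,p$, and if $\exp(\sum z_iN_i)F$ is a Hodge structure of weight $w$ polarized by $Q$ whenever all $\operatorname{Im}z_i$ are sufficiently large.
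\end{para}

\begin{para}\label{occur}
Let $S$ be a connected smooth complex algebraic variety, $E\subset S$ a normal crossing divisor, $V$ a polarized complex variation of Hodge structure on $S\setminus E$, and $x$ a point of $E$. Let $T_1,\dots,T_n$ be the monodromies around the local branches of $E$ at $x$, acting on a nearby stalk $V_0$. Let $M_i$ be the logarithm of the unipotent part of $T_i$.

We say that a $\Q$-subspace $\fa\subset\End(H)$ \emph{occurs} if, for some $(S,E,V,x)$, there is a $\C$-linear isomorphism $V_0\cong H_\C$ under which
$$\fa\subset \Q M_1+\dots+\Q M_n.$$
No condition is imposed on $n$, on $\dim S$, or on the weight and the Hodge numbers of $V$.
\end{para}

\begin{thm}\label{main}
For each of the following types, there is a rational nilpotent orbit $(H,Q,N_1,\dots,N_r,F)$ such that $\Q N_1+\dots+\Q N_r$ does not occur.

\smallskip
$(1)$ Weight $2$, Hodge numbers $(3,6,3)$, and $r=6$.

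$(2)$ Any weight $w\geq4$, with $h^{w,0}=1$ and $h^{w-1,1}=r=w+1$. For $w=4$, the Hodge numbers are $(1,5,10,5,1)$.
\end{thm}

\begin{rem}
(1) If $f$ is a smooth projective morphism to $S\setminus E$, every subquotient of $R^kf_*\C$ underlies a polarized complex variation (\cite{D1} 1.13). Hence none of these local systems has the local monodromy of Theorem \ref{main}.

(2) The conclusion depends only on the rational span of the $N_i$. So the cone cannot be made geometric by rescaling its generators, by passing to a smaller rational cone of the same dimension, or by adding generators.

(3) The local system is required to have the same rank as $H$. We do not decide whether our examples are direct summands of the local monodromy of variations of larger rank.
\end{rem}

\begin{para}\label{graded}
The theorem follows from a general criterion. Let $H=\bigoplus_{j=0}^wH_j$ be a nonzero finite dimensional graded $\Q$-vector space. Let $\fg=\End(H_\C)$, let $\fg_d$ be its part of degree $d$, and put $\fn=\fg_{>0}$. We call $N\in\fg_1$ a \emph{Lefschetz operator} if $N^{w-2j}:H_{j,\C}\to H_{w-j,\C}$ is bijective for all $j\leq w/2$. There is then a unique $\Lambda\in\fg_{-1}$ such that $[N,\Lambda]$ acts on $H_{j,\C}$ as $2j-w$.
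\end{para}

\begin{thm}\label{crit}
Let $\fa\subset\End(H)$ be a $\Q$-subspace of commuting operators of degree $1$. Assume that $\fa$ contains a Lefschetz operator $N$, let $\Lambda$ be as in $\ref{graded}$, and assume the following.

\smallskip
{\rm (i)} Every element of $\fg_0$ which commutes with $\fa$ is a scalar.

{\rm (ii)} For every $\Q$-subspace $\fh\subset\fa$ of codimension $\leq1$, every element of $\fg_1$ which commutes with $\fh$ belongs to $\fa_\C$.

{\rm (iii)} There are $a,b\in\fa$ such that $[[\Lambda,a],b]\notin\fa_\C$.

\smallskip
\noindent Then $\fa$ does not occur.
\end{thm}

We prove this in Sections \ref{prep} and \ref{period}. The examples are constructed in Sections \ref{two} and \ref{CY}.

\section{Preparation on limit Hodge structures}\label{prep}

\begin{para}\label{known}
We use the following known results. Let $(S,E,V,x)$ be as in \ref{occur}. Choose coordinates $q_1,\dots,q_n,t_1,\dots,t_m$ centered at $x$ such that $E=\{q_1\cdots q_n=0\}$, and write $q_j=e^{2\pi iz_j}$. Let $\Phi$ be the period map, from the universal cover of $S\setminus E$ to a flag variety of $V_0$. In (a) and (b), the $T_j$ are assumed to be unipotent.

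\smallskip
(a) (Nilpotent orbit theorem, \cite{S} (4.12).) The map $\Psi=\exp(-\sum z_jM_j)\Phi$ is a holomorphic function of $(q,t)$ near the origin. The filtration $F=\Psi(0)$ satisfies $M_jF^p\subset F^{p-1}$.

(b) (\cite{S} (6.16), applied to the curve $q_j=q^{u_j}$, $t=0$.) Let $u_j$ be positive integers, and let $W$ be the monodromy filtration of $\sum u_jM_j$, centered at the weight of $V$. Then $(W,F)$ is a mixed Hodge structure. Deligne's splitting (\cite{CKS} (2.13)) gives a decomposition $V_0=\bigoplus I^{p,q}$ such that
$$F^p=\bigoplus_{p'\geq p}I^{p',q},\qquad W_l=\bigoplus_{p+q\leq l}I^{p,q}.$$
This splitting is functorial. In particular, if $M_jW_l\subset W_{l-2}$ for all $l$, then $M_jI^{p,q}\subset I^{p-1,q-1}$.

(c) (\cite{D1} 1.12; see also \cite{M}.) The local system $V$ is semisimple.

\smallskip
Statements (a) and (b) are local at $x$, and are usually formulated for real variations. For a complex variation, one applies them to the real variation $V\oplus\overline V$. Its real endomorphism $(i,-i)$ preserves all the structures above, so they restrict to $V$.
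\end{para}

\begin{para}\label{sl2}
Let $N$ be a Lefschetz operator. The $\mathfrak{sl}_2$-triple $(N,[N,\Lambda],\Lambda)$ acts on $\fg$, and $\fg_d$ has weight $2d$. Hence
$$\Ker(\ad N)\subset\fg_{\geq0},\qquad \Ker(\ad N)\cap\operatorname{Im}(\ad N)\subset\fn,$$
and $\ad\Lambda$ is injective on $\fg_1$. By Kostant (\cite{Ko} Theorem 3.6), any two $\mathfrak{sl}_2$-triples with raising operator $N$ are conjugate under $\exp(\Ker(\ad N)\cap\operatorname{Im}(\ad N))$. Therefore the lowering operator $\Lambda'$ of any such triple satisfies
$$\Lambda'\in\Lambda+\fg_{\geq0}.$$
\end{para}

Until the end of Section \ref{period}, let $\fa$ and $N$ be as in Theorem \ref{crit}, satisfying (i) and (ii). Suppose that $\fa$ occurs in $(S,E,V,x)$, and identify $V_0$ with $H_\C$. Put $M(u)=\sum u_jM_j$, and fix a $\Q$-linear map $\lambda:\fa\to\Q^n$ such that $M(\lambda(a))=a$. We shall show that (iii) fails.

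\begin{lem}\label{unip}
We have $M_j\in\fn$ and $T_j=c_j\exp(M_j)$, where $c_j$ is a scalar of absolute value $1$.
\end{lem}

\begin{proof}
The commutant of $\fa$ in $\fg$ is a graded subalgebra. It lies in $\fg_{\geq0}$ by \ref{sl2}, and hence in $\C\oplus\fn$ by (i). The $T_j$ commute with each other, so $T_j$ and $M_j$ lie in this commutant. Thus $T_j$ has a single eigenvalue $c_j$, and the nilpotent operator $M_j$ lies in $\fn$. Since $T_j$ preserves a non-degenerate Hermitian form, $|c_j|=1$.
\end{proof}

Near $x$, we can remove the $c_j$ by tensoring $V$ with a unitary local system of rank one. This does not change $\Phi$. Hence \ref{known} (a) and (b) apply.

\begin{prop}\label{limit}
The identification $V_0=H_\C$ can be chosen so that, in addition to $M(\lambda(a))=a$, we have $M_j\in\fa_\C$ for all $j$ and
$$F^p=\bigoplus_{j\leq c-p}H_{j,\C}\quad\text{for all $p$},$$
where $c$ is an integer.
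\end{prop}

\begin{proof}
Consider the set of $u\in\C^n$ for which the degree $1$ component of $M(u)$ is a Lefschetz operator. It is Zariski open and contains $\lambda(N)$, so it contains a vector $u$ of positive integers. Let $k$ be the weight of $V$. For this $u$, the filtration $W$ in \ref{known} (b) is given by
$$W_l=\bigoplus_{k+w-2j\leq l}H_{j,\C},$$
since the right hand side has the properties which characterize $W$. By Lemma \ref{unip}, every $M_j$ lowers $W$ by $2$. Hence $M_jI^{p,q}\subset I^{p-1,q-1}$.

Replace the identification by the composite $V_0\cong\gr^WV_0\cong\gr^WH_\C=H_\C$, where the first map is given by the $I^{p,q}$. This replaces each $M_j$ by its degree $1$ component. Elements of $\fa$ are homogeneous of degree $1$, so we still have $M(\lambda(a))=a$. Now $M_j$ lies in $\fg_1$ and commutes with $\fa$, so $M_j\in\fa_\C$ by (ii).

We also have $H_{j,\C}=\bigoplus_{p+q=k+w-2j}I^{p,q}$. The operator which acts as $p+j$ on $I^{p,q}\subset H_{j,\C}$ has degree $0$ and commutes with $\fa$. By (i) it is a scalar $c$. This gives the formula for $F$.
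\end{proof}

\section{Study of the period map}\label{period}

\begin{para}\label{normal}
We recall the normal form of \cite{CK} in our situation. By Proposition \ref{limit}, the stabilizer of $F$ in $\fg$ is $\fg_{\leq0}$. Hence $\xi\mapsto\exp(\xi)F$ is an isomorphism from $\fn$ onto a Zariski open subset of the flag variety. Near the origin, we can therefore write $\Psi=\exp(\Gamma)F$, where $\Gamma(q,t)\in\fn$ is holomorphic and $\Gamma(0)=0$. Let $\Gamma_1$ be the degree $1$ component of $\Gamma$, and put
$$\Theta=\exp(M(z))\exp(\Gamma),\qquad X=M(z)+\Gamma_1.$$
Then $\Phi=\Theta F$. The form $\Theta^{-1}d\Theta$ takes values in $\fn$, and its degree $1$ component is $dX$. By Griffiths transversality, it also takes values in $\fg_{\leq1}$. Thus
\begin{equation}\label{hor}
\Theta^{-1}d\Theta=dX.
\end{equation}
Differentiating, we get $dX\wedge dX=0$. In other words, for any two holomorphic vector fields $\partial,\partial'$,
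\begin{equation}\label{int}
[\partial X,\partial'X]=0.
\end{equation}
\end{para}

\begin{lem}\label{fourier}
The function $\Gamma_1$ takes values in $\fa_\C$.
\end{lem}

\begin{proof}
Write $\Gamma_1=\sum Y_{\beta,\gamma}\,q^\beta t^\gamma$, where $(\beta,\gamma)$ runs over the nonzero multi-indices. We show that $Y=Y_{\beta,\gamma}$ lies in $\fa_\C$ by induction on $|\beta|+|\gamma|$.

For $u\in\Q^n$, put $\partial_u=\sum u_j\,\partial/\partial z_j$ and $\beta(u)=\sum\beta_ju_j$. Then
$$\partial_uX=M(u)+2\pi i\sum\beta(u)\,Y_{\beta,\gamma}\,q^\beta t^\gamma.$$
By the induction hypothesis, the coefficients of lower total degree commute with each other. So the coefficient of $q^\beta t^\gamma$ in \eqref{int}, for the fields $\partial_u$ and $\partial_v$, gives
$$\beta(v)\,[M(u),Y]=\beta(u)\,[M(v),Y].$$
If $\beta\neq0$, choose $v$ with $\beta(v)\neq0$. We see that $Y$ commutes with $M(u)$ whenever $\beta(u)=0$. In particular, $Y$ commutes with $\Ker(\beta\circ\lambda)$, which is a $\Q$-subspace of $\fa$ of codimension $\leq1$.

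If $\beta=0$, choose $l$ with $\gamma_l\neq0$. The same computation for the fields $\partial_u$ and $t_l\,\partial/\partial t_l$ gives $\gamma_l[M(u),Y]=0$, so $Y$ commutes with $\fa$.

In both cases, $Y\in\fa_\C$ by (ii).
\end{proof}

\begin{lem}\label{image}
The image of $\Phi$ is contained in the Zariski closure $Z$ of $\exp(\fa_\C)F$ in the flag variety.
\end{lem}

\begin{proof}
By Proposition \ref{limit} and Lemma \ref{fourier}, $X$ takes values in the commutative space $\fa_\C$. Hence \eqref{hor} gives $\Theta=g\exp(X)$ with $g$ constant. This can be written as
$$\exp(-M(z))\,g\,\exp(M(z))=\exp(\Gamma)\exp(-\Gamma_1).$$
Take $z=(iy,\dots,iy)$ and $t=0$, and let $y\to\infty$. The left hand side is a polynomial in $y$, and the right hand side tends to $1$. So this polynomial is constant and $g=1$.

Thus $\Phi=\exp(X)F\in Z$ on a non-empty open subset of the universal cover of $S\setminus E$. Since this cover is connected, $\Phi^{-1}(Z)$ is all of it by analytic continuation.
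\end{proof}

\begin{prop}\label{mon}
Let $G$ be the Zariski closure of the monodromy group of $V$ in $\operatorname{GL}(H_\C)$. Then $\operatorname{Lie}(G)\cap\fn=\fa_\C$.
\end{prop}

\begin{proof}
The group $G$ contains the unipotent parts of the $T_j$. Hence $\operatorname{Lie}(G)$ contains the $M_j$, and so it contains $\fa_\C$.

Let $Z'\subset Z$ be the Zariski closure of the image of $\Phi$. It is stable under the monodromy group, and hence under $G$. It therefore contains the values of $\Psi=\exp(-M(z))\Phi$ and their limit $F$. Thus $GF\subset Z$.

Let $\xi\in\operatorname{Lie}(G)\cap\fn$. Then $\exp(\xi)F\in Z\cap\exp(\fn)F$. This intersection equals $\exp(\fa_\C)F$, because $\exp(\fa_\C)F$ is closed in the open set $\exp(\fn)F\cong\fn$. Hence $\xi\in\fa_\C$.
\end{proof}

\begin{para}
We prove Theorem \ref{crit}. By \ref{known} (c), the identity component of $G$ is reductive. By the Jacobson--Morozov theorem, $N$ is the raising operator of an $\mathfrak{sl}_2$-triple in $\operatorname{Lie}(G)$. Let $\Lambda'$ be its lowering operator. By \ref{sl2}, we have $\Lambda'\in\Lambda+\fg_{\geq0}$.

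Let $a,b\in\fa$. Then $[[\Lambda',a],b]$ lies in $\operatorname{Lie}(G)\cap\fn$, and its degree $1$ component is $[[\Lambda,a],b]$. By Proposition \ref{mon}, we conclude that $[[\Lambda,a],b]\in\fa_\C$. This contradicts (iii). \qed
\end{para}

\section{Construction of a cone of weight two}\label{two}

\begin{para}\label{fields}
Let $U=\Q^3$, with the standard inner product $(\cdot,\cdot)$. Consider the symmetric matrices
$$s_1=\begin{pmatrix}1&1&0\\1&0&1\\0&1&0\end{pmatrix},\qquad
s_2=\begin{pmatrix}1&1&0\\1&0&-1\\0&-1&0\end{pmatrix}.$$
Both have the characteristic polynomial $T^3-T^2-2T+1$, which is irreducible over $\Q$. Thus $K_i=\Q[s_i]$ is a cubic field consisting of symmetric matrices. The matrix $s_1-s_2$ is nonzero and singular, so $K_1\neq K_2$, and hence $K_1\cap K_2=\Q$.

An element of $K_i\setminus\Q$ generates $K_i$ and has three distinct eigenvalues. Its commutant in $\End(U_\C)$ is therefore $K_{i,\C}=K_i\otimes\C$.
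\end{para}

\begin{para}\label{ex1}
Let $w=2$ and
$$H_0=U,\qquad H_1=U\oplus U,\qquad H_2=U.$$
For $a\in K_1$ and $b\in K_2$, define an operator $N_{a,b}$ of degree $1$ by
$$H_0\to H_1\;;\;u\mapsto(au,bu),\qquad H_1\to H_2\;;\;(v,v')\mapsto av-bv'.$$
The product $N_{a',b'}N_{a,b}:H_0\to H_2$ is $a'a-b'b$. Hence these operators commute. They form a $\Q$-vector space $\fa$ of dimension $6$.

The element $N=N_{1,0}$ is a Lefschetz operator. The corresponding $\Lambda$ is
$$H_1\to H_0\;;\;(v,v')\mapsto2v,\qquad H_2\to H_1\;;\;u\mapsto(2u,0).$$
\end{para}

\begin{prop}\label{check1}
The space $\fa$ in $\ref{ex1}$ satisfies {\rm (i)}, {\rm (ii)}, and {\rm (iii)} of Theorem $\ref{crit}$.
\end{prop}

\begin{proof}
(i) Let $\varphi\in\fg_0$ commute with $\fa$, and let $\varphi_j$ be its restriction to $H_{j,\C}$. Commutation with $N_{1,0}$ and $N_{0,1}$ gives $\varphi_1=\varphi_0\oplus\varphi_0$ and $\varphi_2=\varphi_0$. Commutation with all $N_{a,b}$ then shows that $\varphi_0$ commutes with $K_1$ and $K_2$. By \ref{fields}, $\varphi_0\in K_{1,\C}\cap K_{2,\C}=\C$.

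(ii) An element $Y\in\fg_1$ has the form
$$u\mapsto(Au,Bu),\qquad(v,v')\mapsto A'v-B'v'$$
with $A,B,A',B'\in\End(U_\C)$. It commutes with $N_{a,0}$ if and only if $A'a=aA$.

Suppose that $Y$ commutes with $\fh$. Since $\fh$ has codimension $\leq1$, there are $\Q$-linearly independent elements $a,a'\in K_1$ with $N_{a,0},N_{a',0}\in\fh$. They are invertible, and
$$aAa^{-1}=A'=a'A(a')^{-1}.$$
So $A$ commutes with $a^{-1}a'\in K_1\setminus\Q$. By \ref{fields}, $A\in K_{1,\C}$, and hence $A'=A$. In the same way, $B'=B\in K_{2,\C}$. Thus $Y\in\fa_\C$.

(iii) The operator $[\Lambda,N_{s_1,0}]$ acts as $2s_1$ on $H_0$ and as $0$ on $H_1$. Hence $[[\Lambda,N_{s_1,0}],N_{0,1}]$ sends $u\in H_0$ to $(0,-2s_1u)$. It does not lie in $\fa_\C$, because $s_1\notin K_{2,\C}$.
\end{proof}

\begin{para}\label{pol1}
Define a symmetric form $Q$ on $H$ as follows. It pairs $H_0$ with $H_2$ by the inner product of $U$, it vanishes on $H_i\times H_j$ if $i+j\neq2$, and on $H_1$ it is
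$$Q((v_1,v_1'),(v_2,v_2'))=-(v_1,v_2)+(v_1',v_2').$$
Since $a$ and $b$ are symmetric, every $N_{a,b}$ is skew for $Q$. For $u\in H_0$, we have $Q(u,N^2u)=(u,u)$. On $\Ker(N:H_1\to H_2)=0\oplus U$, the form $Q$ is positive definite.
\end{para}

\section{Construction of cones of Calabi--Yau type}\label{CY}

\begin{para}\label{ex2}
Let $w\geq4$ and $r=w+1$. Let $K$ be a totally real number field of degree $r$, and let $x_1,\dots,x_r$ be the primitive idempotents of $K\otimes\R$. They are defined over $\overline\Q$, and $\operatorname{Gal}(\overline\Q/\Q)$ permutes them transitively. From now on we regard $K$ only as a vector space, and take products in its symmetric algebra.

The ideal $(x_1^2,\dots,x_r^2)$ is defined over $\Q$. So there is a graded $\Q$-algebra $R$ with $R_1=K$ and
$$R_\R=\R[x_1,\dots,x_r]/(x_1^2,\dots,x_r^2)=H^{2*}((\bP^1)^r,\R).$$
The element $L=\sum x_i$ and the linear form $\int:R_{r,\R}\to\R$ with $\int x_1\cdots x_r=1$ are rational. Put
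$$H=R/\Ker(L:R\to R).$$
By the hard Lefschetz theorem for $(\bP^1)^r$, we have $H_j=R_j$ for $j\leq w/2$ and $H_j=0$ for $j>w$, and multiplication by $L$ is a Lefschetz operator $N$ on $H$. In particular, the $x_ix_j$ with $i<j$ form a basis of $H_{2,\R}$.

Let $\fa=H_1=K$, acting on $H$ by multiplication.
\end{para}

\begin{para}\label{pol2}
For $u\in H_j$ and $v\in H_{w-j}$, put $Q(u,v)=(-1)^j\int Luv$, and let $Q$ vanish on the other pairs of degrees. This form is non-degenerate and $(-1)^w$-symmetric, and the elements of $\fa$ are skew for it.

Let $j\leq w/2$, and let $u\in H_{j,\R}$ be nonzero with $N^{w-2j+1}u=0$. Then $L^{r-2j+1}u=0$ in $R_\R$, so $u$ is a primitive class on $(\bP^1)^r$. The Hodge--Riemann relations give
$$Q(u,N^{w-2j}u)=(-1)^j\textstyle\int L^{r-2j}u^2>0.$$
\end{para}

\begin{prop}\label{check2}
The space $\fa$ in $\ref{ex2}$ satisfies {\rm (i)}, {\rm (ii)}, and {\rm (iii)} of Theorem $\ref{crit}$.
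\end{prop}

\begin{proof}
(i) This holds because $H$ is generated under $\fa$ by the line $H_0$.

(ii) We may assume that $\fh$ is the kernel of a nonzero $\Q$-linear form $\beta$ on $K$. The numbers $\beta(x_i)$ are Galois conjugate to each other, so none of them is zero. Put $u_i=x_i/\beta(x_i)$. Then $u_i^2=0$, and the $u_i-u_j$ span $\fh_\C$. The algebra $H_\C/\fh H_\C$ is thus generated by one element of square zero, and hence
\begin{equation}\label{gen}
H_j=\fh H_{j-1}\qquad\text{for }j\geq2.
\end{equation}

Let $Y\in\fg_1$ commute with $\fh$. After subtracting the multiplication by $Y(1)\in\fa_\C$, we may assume that $Y(1)=0$, and we must show that $Y=0$. We have $Y(u_i-u_j)=(u_i-u_j)Y(1)=0$, so $y=Y(u_i)\in H_{2,\C}$ is independent of $i$. Next,
$$0=Y(u_i^2-u_j^2)=(u_i-u_j)\,Y(u_i+u_j)=2(u_i-u_j)\,y.$$
Thus $\fh y=0$. Since $w-2\geq2$, \eqref{gen} gives $yH_{w-2}=0$. As $Q$ is non-degenerate, $y=0$. So $Y$ vanishes on $H_0$ and $H_1$, and then on all of $H$ by \eqref{gen}.

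(iii) Suppose that $[[\Lambda,a],b]\in\fa_\C$ for all $a,b\in\fa$. Fix $a$, and let $\delta$ be the operator $[\Lambda,a]$ minus the scalar by which it acts on $H_0$. For $b\in\fa$, the operator $[\delta,b]$ lies in $\fa_\C$ and sends $1$ to $\delta(b)$, so it is the multiplication by $\delta(b)$. Since $\fa$ generates the algebra $H$, it follows that $\delta$ is a derivation of $H_\C$.

From $0=\delta(x_i^2)=2x_i\,\delta(x_i)$ and the linear independence of the $x_ix_j$ $(j\neq i)$, we get $\delta(x_i)=c_ix_i$ with $c_i\in\C$. The $r$ monomials $\prod_{j\neq i}x_j$ are equal and nonzero in $H_{w,\C}$. Hence $\sum_{j\neq i}c_j$ is independent of $i$, and all the $c_i$ are equal.

Thus, for every $a\in\fa$, the operator $[\Lambda,a]$ is a linear combination of the identity and the grading operator. So $[\Lambda,\fa_\C]$ has dimension $\leq2$. But it has dimension $r\geq5$ by \ref{sl2}, a contradiction.
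\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to place the spaces $\fa$ in nilpotent orbits. We do this by adding a large multiple of the Lefschetz operator to the elements of a basis. The next lemma is a split Hodge--Tate case of \cite{KNU} Proposition 3.5, and it has a short direct proof.

\begin{lem}\label{orbit}
Let $H=\bigoplus_{j=0}^wH_j$ be as in $\ref{graded}$. Let $Q$ be a non-degenerate $(-1)^w$-symmetric form on $H$ such that $Q(H_i,H_j)=0$ for $i+j\neq w$. Let $\fa\subset\End(H)$ be a $\Q$-subspace of commuting $Q$-skew operators of degree $1$, containing a Lefschetz operator $N$. Assume that $Q(u,N^{w-2j}u)>0$ for all $j\leq w/2$ and all nonzero $u\in H_{j,\R}$ with $N^{w-2j+1}u=0$. Put $F^p=\bigoplus_{j\leq w-p}H_{j,\C}$.

Then $\fa$ has a basis $N_1,\dots,N_r$ such that $(H,Q,N_1,\dots,N_r,F)$ is a rational nilpotent orbit of weight $w$, with $h^{w-j,j}=\dim H_j$.
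\end{lem}

\begin{proof}
Clearly $aF^p\subset F^{p-1}$ for $a\in\fa$. Let $C$ be the set of $a\in\fa_\R$ such that $\exp(ia)F$ is a Hodge structure of weight $w$ polarized by $Q$. It is open, since the first bilinear relation holds for all $a$ and positivity is an open condition.

By the Lefschetz decomposition, $(H_\R,Q,N,F)$ is an orthogonal sum of Tate twists of symmetric powers of the standard nilpotent orbit of weight one and rank two, with positive multiples of their polarizations. Hence $N\in C$.

For $y>0$, the operator which acts on $H_{j,\R}$ as $y^{j-w/2}$ preserves $Q$ and $F$, and conjugates $a$ to $ya$. So $C$ is stable under positive scalars, and it contains an open convex cone $C'$ with $N\in C'$. Complete $N$ to a basis $N,a_2,\dots,a_r$ of $\fa$. For a large integer $c$, the basis
$$N_1=N,\qquad N_j=cN+a_j\quad(2\leq j\leq r)$$
lies in $C'$. Finally, $\exp(\fa_\R)$ consists of real automorphisms of $Q$ which commute with $\fa$. Hence $\exp(\sum z_jN_j)F$ is a Hodge structure polarized by $Q$ whenever all $\operatorname{Im}z_j>0$.
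\end{proof}

\begin{para}
By \ref{pol1} and \ref{pol2}, Lemma \ref{orbit} applies to the spaces $\fa$ of \ref{ex1} and \ref{ex2}. The first gives a rational nilpotent orbit of weight $2$ with Hodge numbers $(3,6,3)$ and $r=6$. The second gives one of weight $w$ with $r=w+1$ and $h^{w-j,j}=\binom{w+1}{j}$ for $j\leq w/2$. In both cases the $N_i$ span $\fa$. By Propositions \ref{check1} and \ref{check2} and Theorem \ref{crit}, $\fa$ does not occur. This proves Theorem \ref{main}. \qed
\end{para}

\end{document}
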